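\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lP}{\overline{P}_1}
\newcommand{\lqq}{\overline{q}}
\newcommand{\lgg}{\overline{g}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A lower bound for the logarithmic genus]{A sharp lower bound for the logarithmic genus of fibered surfaces and applications to surfaces of maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

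\begin{abstract}
A sharp lower bound is proved for the logarithmic genus of a fibered quasi-projective surface of maximal Albanese dimension, in terms of the logarithmic genera of the base and of the fiber. It yields a logarithmic counterpart of Beauville's inequality $p_g\geq 2q-4$, with optimal slope $5/4$. It also settles a question of Pardini and Tirabassi on surfaces with $\lP=\lqq-1$: the answer is positive for $\lqq\geq 5$, while for $\lqq=3,4$ there are counterexamples with fibers of every logarithmic genus $g\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a sharp lower bound for the logarithmic genus of a smooth complex quasi-projective surface of maximal Albanese dimension fibered over a curve, see Theorem \ref{thm:main}. Write such a surface as $V=X\smallsetminus D$, with $X$ smooth and projective and $D$ a simple normal crossing divisor. Its logarithmic genus and logarithmic irregularity are
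$$\lP(V)=h^0(X,K_X+D), \qquad \lqq(V)=h^0(X,\Omega^1_X(\log D)).$$
The surface has \emph{maximal Albanese dimension} if two of its logarithmic 1-forms have a non-zero wedge product. For a smooth curve the two invariants coincide and are denoted by $\lgg$. A \emph{pencil} on $V$ is a dominant morphism $\varphi:V\to C$ to a smooth curve whose general fiber $\Phi$ is irreducible. The bound says that
$$\lP(V)\geq \lgg(C)+\frac{(\lgg(\Phi)-1)(\lgg(C)-3)}{4}.$$

Our main application concerns a question of Pardini and Tirabassi. They proved in \cite[Theorem 3.1]{PT} that a surface of maximal Albanese dimension satisfies $\lP\geq \lqq-1$. When equality holds and $\lqq\geq 3$, they showed in \cite[Proposition 3.3]{PT} that there is a pencil with $\lgg(C)=\lqq-1$. For projective surfaces this pencil is elliptic, and \cite[Question 3.4]{PT} asks whether one always has $\lgg(\Phi)=1$. We show in Corollary \ref{cor:yes} that this is the case for $\lqq\geq 5$. On the other hand, for $\lqq=3$ and $\lqq=4$ every value $\lgg(\Phi)\geq 2$ occurs, see Corollary \ref{cor:no}.

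A second application is related to Beauville's inequality $p_g\geq 2q-4$ for projective surfaces of general type, see \cite{Be}. Corollary \ref{cor:gap} says that a quasi-projective surface of maximal Albanese dimension with $\lqq\geq 3$ satisfies
$$\lP\geq \frac54\,\lqq-2,$$
unless it has a pencil with $\lgg(C)=\lqq-1$ and $\lgg(\Phi)=1$. This bound, rounded up, is attained for every $\lqq\geq 3$.

We estimate $\chi(\OO_X)$ through the Euler numbers of the fibers contained in $D$. This idea is taken from \cite[Section 4]{PT}, where it is combined with Arakelov's inequality to treat surfaces of Albanese dimension one. To get the constant $1/4$ we use instead Xiao's slope inequalities, recalled in Proposition \ref{prop:xiao}, together with the fact that a torsion section forces every simply connected fiber to be reducible, see Proposition \ref{prop:torsion}. These facts on fibrations are collected in section 2. In section 3 we fix the notation and prove Proposition \ref{prop:key}, which measures the contribution of the boundary $D$ to $\lP(V)$. The lower bound and its consequences are proved in section 4. The last section describes a family of hyperelliptic fibrations which gives both the sharpness statements and the counterexamples.

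\section{Fibrations on projective smooth surfaces}

Throughout this section $f:X\to B$ is a surjective morphism with connected fibers from a smooth projective surface to a smooth projective curve of genus $b$. Let $h$ be the genus of a general fiber, let $q=h^1(X,\OO_X)\geq b$, and set
$$\chi_f=\chi(\OO_X)-(h-1)(b-1).$$
If $h=0$, then $q=b$ and $\chi_f=0$. If $h\geq 1$, let $Y\to B$ be the relatively minimal model of $f$, let $G_t$ be the support of its fiber over $t\in B$, and set
$$\varepsilon_t=e(G_t)-(2-2h),$$
where $e$ is the topological Euler number. The numbers $\varepsilon_t$ are non-negative, and Noether's formula reads
\begin{equation}
\label{eq:noether}
12\chi_f=K_{Y/B}^2+\sum_{t\in B}\varepsilon_t,
\end{equation}
see \cite[Proposition III.11.4]{BHPV}. The next result is proved in \cite{X}.

\begin{proposition}
\label{prop:xiao}
(Xiao's slope inequalities) If $h\geq 2$, then
$$K_{Y/B}^2\geq \Big(4-\frac4h\Big)\chi_f.$$
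If in addition $q>b$, then $K_{Y/B}^2\geq 4\chi_f$.
\end{proposition}

These inequalities are usually stated for fibrations which are not locally trivial. In the locally trivial case both sides vanish. Since $K_{Y/B}^2=0$ for $h=1$, formula \eqref{eq:noether} gives the following.

\begin{corollary}
\label{cor:slope}
If $h\geq 1$, then
$$\chi_f\geq \frac{h}{8h+4}\sum_{t\in B}\varepsilon_t\geq 0.$$
If $h\geq 2$ and $q>b$, then $\chi_f\geq \frac18\sum_{t\in B}\varepsilon_t$.
\end{corollary}

For a simple normal crossing curve $Z\subset X$ with components $Z_i$ and dual graph $\Gamma_Z$ one has
\begin{equation}
\label{eq:graph}
h^1(\OO_Z)=\sum_i g(Z_i)+b_1(\Gamma_Z),\qquad b_1(Z)=2\sum_i g(Z_i)+b_1(\Gamma_Z).
\end{equation}
For the rest of this section we fix a point $t\in B$ such that the support $F_t$ of the fiber of $f$ over $t$ has simple normal crossings, and we put $p_t=h^1(\OO_{F_t})$.

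\begin{lemma}
\label{lem:euler}
Assume that $h\geq 1$ and let $m$ be the number of irreducible components of $G_t$. Let $Y_U$ be the preimage in $Y$ of a small disc $U$ centered at $t$.
\begin{enumerate}
\item One has $\varepsilon_t\geq 2h-2p_t+m-1$.
\item If $p_t=0$, then $Y_U$ is simply connected.
\item If $q>b$, then $p_t\geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curves $F_t$ and $G_t$ are deformation retracts of $f^{-1}(U)$ and $Y_U$ respectively. These two smooth surfaces differ by blow-ups of points, so all four spaces have the same fundamental group. By \eqref{eq:graph} we get $b_1(G_t)=b_1(F_t)\leq 2p_t$. Hence $e(G_t)\geq 1-2p_t+m$, which is (1).

If $p_t=0$, then $F_t$ is a tree of smooth rational curves, and (2) follows. Moreover, $F_t$ is then contracted by the Albanese map of $X$. The pull-back of an ample divisor under this map has degree zero on one fiber of $f$, hence on all of them. Thus the Albanese map factors through $B$ and $q=b$. This proves (3).
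\end{proof}

The following result is a form of the classical fact that torsion sections specialize injectively in characteristic zero. We give a direct topological proof.

\begin{proposition}
\label{prop:torsion}
Assume that $h\geq 1$. Suppose that there are distinct sections $H_1,H_2$ of $f$, an integer $N\geq 1$ and a rational function $u$ on $X$ such that $\dv(u)-N(H_1-H_2)$ is supported on fibers. If $p_t=0$, then $G_t$ is reducible and $\varepsilon_t\geq 2h+1$.
\end{proposition}

\begin{proof}
We regard $u$, $H_1$ and $H_2$ on $Y$. Suppose that $G_t$ is irreducible. The fiber of $Y$ over $t$ is then reduced, because it has intersection number one with $H_1$. After shrinking $U$ and multiplying $u$ by a power of a local coordinate at $t$, we have $\dv(u)=N(H_1-H_2)$ on $Y_U$.

It follows that $u$ has a meromorphic $N$-th root near every point of $Y_U$. The germs of these roots form an unramified covering of $Y_U$, which is trivial by Lemma \ref{lem:euler} (2). So there is a meromorphic function on $Y_U$ with divisor $H_1-H_2$. On a general fiber over $U$ it has exactly one pole, and this pole is simple. This contradicts $h\geq 1$. Hence $G_t$ is reducible, and the inequality follows from Lemma \ref{lem:euler} (1).
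\end{proof}

\section{Pencils and logarithmic forms}

Let $\varphi:V\to C$ be a pencil on a smooth quasi-projective surface, with general fiber $\Phi$. Write $C=B\smallsetminus\Delta$, where $B$ is a smooth projective curve of genus $b$ and $\Delta$ consists of $r$ points. Choose the compactification $(X,D)$ so that $\varphi$ extends to a morphism $f:X\to B$. We use for $f$ the notation of section 2. For $t\in\Delta$ the curve $F_t$ is contained in $D$, so $p_t$ is defined.

A component of $D$ is called \emph{horizontal} if it dominates $B$. Let $H_1,\dots,H_c$ be the horizontal components, and let $\nu$ be the sum of their degrees over $B$. Then $\Phi$ is a curve of genus $h$ with $\nu$ punctures. We set
$$\gamma=\lgg(C)=b+\max(r-1,0),\qquad g=\lgg(\Phi)=h+\max(\nu-1,0),$$
and
$$\kappa=-e(C)=2b-2+r.$$
Note that $\gamma\geq \kappa/2$.

\begin{lemma}
\label{lem:hurwitz}
If $C'\to C$ is a finite morphism of degree $n$ between smooth connected curves, then $\lgg(C')\geq \gamma+(n-1)\kappa/2$.
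\end{lemma}

\begin{proof}
Let $\kappa'=-e(C')$, and let $r'\geq r$ be the number of punctures of $C'$. The Hurwitz formula gives $\kappa'\geq n\kappa$. If $r>0$, then $2\lgg(C')=\kappa'+r'$ and $2\gamma=\kappa+r$. If $r=0$, then $2\lgg(C')=\kappa'+2$ and $2\gamma=\kappa+2$. The claim follows in both cases.
\end{proof}

\begin{proposition}
\label{prop:key}
Set $w=0$ if $c=0$, and $w=(c-1)\gamma+(\nu-c)\kappa/2$ if $c\geq 1$. Then
$$\lP(V)\geq \chi_f+h(b-1)+\sum_{t\in\Delta}p_t+w.$$
\end{proposition}

\begin{proof}
Consider the exact sequence
$$H^1(\OO_X)\to H^1(\OO_D)\to H^2(\OO_X(-D))\to H^2(\OO_X)\to 0,$$
and let $\ell$ be the dimension of the kernel of the first map. By Serre duality,
$$\lP(V)=\chi(\OO_X)-1+h^1(\OO_D)+\ell.$$
Since $\chi(\OO_X)-1=\chi_f+h(b-1)-b$, it is enough to prove that
\begin{equation}
\label{eq:boundary}
h^1(\OO_D)+\ell\geq b+\sum_{t\in\Delta}p_t+w.
\end{equation}

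If $c=0$, then $f$ maps $D$ to a finite set. Hence $f^*H^1(\OO_B)$ restricts to zero on $D$, and $\ell\geq b$. Moreover $h^1(\OO_D)\geq\sum_{t\in\Delta}p_t$ by \eqref{eq:graph}, so \eqref{eq:boundary} holds.

Let now $c\geq 1$ and put $H_i^\circ=H_i\cap f^{-1}(C)$. We claim that
\begin{equation}
\label{eq:horizontal}
h^1(\OO_D)\geq \sum_{t\in\Delta}p_t+\sum_{i=1}^c\lgg(H_i^\circ)+b-\gamma.
\end{equation}
For $r=0$ we have $b=\gamma$, and the claim is clear from \eqref{eq:graph}. For $r>0$, let $n_i$ be the number of points of $H_i$ over $\Delta$. Consider the subgraph of $\Gamma_D$ formed by the $r$ graphs $\Gamma_{F_t}$ with $t\in\Delta$, the $c$ vertices $H_i$, and the $\sum_i n_i$ edges joining these vertices to these graphs. It is connected, and its first Betti number is
$$\sum_{t\in\Delta}b_1(\Gamma_{F_t})+\sum_{i=1}^c(n_i-1)-r+1.$$
As $\lgg(H_i^\circ)=g(H_i)+n_i-1$ and $1-r=b-\gamma$, formula \eqref{eq:graph} gives \eqref{eq:horizontal}.

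Finally, Lemma \ref{lem:hurwitz} shows that $\sum_i\lgg(H_i^\circ)\geq c\gamma+(\nu-c)\kappa/2$. Thus \eqref{eq:horizontal} implies \eqref{eq:boundary}.
\end{proof}

The next result records how the assumption on the Albanese dimension is used.

\begin{proposition}
\label{prop:albanese}
Assume that $V$ has maximal Albanese dimension.
\begin{enumerate}
\item One has $g\geq 1$ and $\lP(V)\geq\gamma$.
\item If $q=b$, then $c\geq 2$.
\item If $q=b$ and $\nu=2$, then $H_1$ and $H_2$ are sections, and there are an integer $N\geq 1$ and a rational function $u$ such that $\dv(u)-N(H_1-H_2)$ is supported on fibers.
\end{enumerate}
\end{proposition}

\begin{proof}
By assumption there is a logarithmic 1-form $\eta$ on $V$ whose restriction to $\Phi$ is not zero. Hence $g\geq 1$, and the map $\theta\mapsto\varphi^*\theta\wedge\eta$ embeds the logarithmic 1-forms on $C$ into the logarithmic 2-forms on $V$. This proves (1).

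Assume that $q=b$. The residues of $\eta$ define a divisor $R$ with complex coefficients, supported on $D$, whose class in $H^2(X,\C)$ is zero. We show that $R$ has a horizontal component. If not, Zariski's lemma \cite[Lemma III.8.2]{BHPV}, applied to the real and imaginary parts of $R$, gives $R=f^*R_0$ for a divisor $R_0$ of degree zero on $B$. Choose a 1-form $\theta$ on $B$ with at most simple poles and with residue divisor $R_0$. Then $\eta-f^*\theta$ is holomorphic on $X$, so it is a pull-back from $B$ because $q=b$. This contradicts the choice of $\eta$.

The linear relations among the classes of the components of $D$ are defined over $\Q$. So there is an integral divisor $Z$, supported on $D$ and having a horizontal component, with $\OO_X(Z)\in\Pic^0(X)$. Since $Z$ has degree zero on a general fiber, it has at least two horizontal components. This proves (2).

If $\nu=2$, then $c=2$ and both $H_i$ are sections. Up to sign, the horizontal part of $Z$ is $N(H_1-H_2)$ with $N\geq 1$. The equality $q=b$ gives $\Pic^0(X)=f^*\Pic^0(B)$. Hence $Z$ is linearly equivalent to a divisor supported on fibers, which is (3).
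\end{proof}

\section{A lower bound}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
Let $V$ be a smooth complex quasi-projective surface of maximal Albanese dimension, and let $\varphi:V\to C$ be a pencil with general fiber $\Phi$. Set $\gamma=\lgg(C)$ and $g=\lgg(\Phi)$. Then
$$\lP(V)\geq \gamma+\frac{(g-1)(\gamma-3)}{4}.$$
\end{theorem}

\begin{proof}
Put $\delta=(\gamma-3)/4$. By Proposition \ref{prop:albanese} (1) we may assume that $g\geq 2$ and $\gamma\geq 4$. Since $\gamma\geq\kappa/2$, the number $w$ of Proposition \ref{prop:key} satisfies
\begin{equation}
\label{eq:w}
w\geq (g-h)\,\kappa/2.
\end{equation}
If $r>0$, then $\gamma=b+r-1$, and therefore
\begin{equation}
\label{eq:delta}
b-1+\frac r4=\delta+\frac{3b}{4}\geq\delta,
\qquad
\frac\kappa2=\delta+\frac{3b+r}{4}\geq\delta+\frac r4.
\end{equation}
We distinguish three cases.

\medskip

\noindent {\bf Case 1.} Suppose that $r=0$. Then $\gamma=b$ and $\kappa/2=b-1$. Proposition \ref{prop:key}, inequality \eqref{eq:w} and $\chi_f\geq 0$ give $\lP(V)\geq g(b-1)$. This is enough, because
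$$g(b-1)-\gamma-(g-1)\delta=\frac{(g-1)(3b-1)}{4}-1>0.$$

\medskip

\noindent {\bf Case 2.} Suppose that $r>0$ and $q>b$. Then $h\geq 1$, and $p_t\geq 1$ for all $t\in\Delta$ by Lemma \ref{lem:euler} (3). Moreover,
$$\chi_f\geq\frac14\sum_{t\in\Delta}(h-p_t).$$
For $h\geq 2$ this follows from Corollary \ref{cor:slope} and Lemma \ref{lem:euler} (1), and for $h=1$ the right hand side is at most zero. Hence
$$\chi_f+\sum_{t\in\Delta}p_t\geq\sum_{t\in\Delta}\frac{h+3p_t}{4}\geq r+\frac{r(h-1)}{4}.$$
Using Proposition \ref{prop:key}, \eqref{eq:w} and \eqref{eq:delta}, we obtain
$$\lP(V)\geq (b+r-1)+(h-1)\Big(b-1+\frac r4\Big)+(g-h)\frac\kappa2\geq\gamma+(g-1)\delta.$$

\medskip

\noindent {\bf Case 3.} Suppose that $r>0$ and $q=b$. Proposition \ref{prop:albanese} (2) gives $\nu\geq c\geq 2$. So $g-1=h+\nu-2$, and by \eqref{eq:delta}
\begin{equation}
\label{eq:w3}
w\geq\gamma+(\nu-2)\frac\kappa2\geq\gamma+(\nu-2)\Big(\delta+\frac r4\Big).
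\end{equation}
We claim that
\begin{equation}
\label{eq:claim}
\chi_f+\sum_{t\in\Delta}p_t\geq\frac{rh}{4}-\frac{r(\nu-2)}{8}.
\end{equation}
This is clear for $h=0$. For $h\geq 1$ put $\lambda=h/(8h+4)$, so that $\lambda<1/8$ and $\lambda(2h+1)=h/4$. By Corollary \ref{cor:slope}, it suffices to check that
$$\lambda\varepsilon_t+p_t\geq\frac h4-\frac{\nu-2}{8}\qquad\text{for every }t\in\Delta.$$
Lemma \ref{lem:euler} (1) gives
$$\lambda\varepsilon_t+p_t\geq\frac h4+p_t-\lambda(2p_t+1).$$
If $p_t\geq 1$, the right hand side exceeds $h/4$. If $p_t=0$, it exceeds $h/4-1/8$, which is enough when $\nu\geq 3$. There remains the case $p_t=0$ and $\nu=2$. Here Proposition \ref{prop:albanese} (3) allows us to apply Proposition \ref{prop:torsion}, and we get $\lambda\varepsilon_t\geq\lambda(2h+1)=h/4$. The claim is proved.

Now Proposition \ref{prop:key}, together with \eqref{eq:w3}, \eqref{eq:claim} and \eqref{eq:delta}, yields
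$$\lP(V)\geq\gamma+h\Big(b-1+\frac r4\Big)+(\nu-2)\Big(\delta+\frac r8\Big)\geq\gamma+(g-1)\delta,$$
as required.
\end{proof}

To apply the theorem to a surface on which no pencil is given, we use the logarithmic Castelnuovo--de Franchis theorem of Bauer, see \cite[Theorem 1.1]{Ba} or \cite[Theorem 2.2]{PT}. It says that two linearly independent logarithmic 1-forms on $V$ with zero wedge product are pull-backs of logarithmic 1-forms under a pencil $V\to C$. The first two steps of the next proof follow the classical argument for projective surfaces.

\begin{corollary}
\label{cor:gap}
Let $V$ be a smooth quasi-projective surface of maximal Albanese dimension with $\lqq(V)\geq 3$. Then either $V$ has a pencil with $\lgg(C)=\lqq(V)-1$ and $\lgg(\Phi)=1$, or
$$\lP(V)\geq\frac54\,\lqq(V)-2.$$
\end{corollary}

\begin{proof}
Let $W$ be the space of logarithmic 1-forms on $V$, and write $\lqq=\dim W$. Note that $2\lqq-4\geq\frac54\lqq-2$, since $\lqq\geq 3$.

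Suppose first that the kernel of $\bigwedge^2W\to H^0(K_X+D)$ contains no non-zero decomposable element. The decomposable elements form a cone of dimension $2\lqq-3$, so $\lP(V)\geq 2\lqq-3$.

Otherwise there is a pencil $\varphi:V\to C$ with $\gamma\geq 2$. Replacing $C$ by $\varphi(V)$, we may assume that $\varphi$ is surjective. Logarithmic 1-forms are closed and are determined by their cohomology classes, see \cite[Corollaires 3.2.13 and 3.2.14]{De}. Hence the subspace $W_0\subset W$ of forms restricting to zero on a general fiber does not depend on that fiber. A form in $W_0$, being closed, is the pull-back of a rational 1-form $\theta$ on $B$. The poles of $\theta$ are simple, and they lie in $\Delta$ because $\varphi$ is surjective. Thus $\dim W_0=\gamma$, and $\gamma<\lqq$ by the assumption on the Albanese dimension.

Let $\eta_1,\dots,\eta_{\lqq-\gamma}$ be a basis of a complement of $W_0$ in $W$. These forms stay independent on a general fiber, so a relation $\sum_i\varphi^*\theta_i\wedge\eta_i=0$ forces all the $\theta_i$ to vanish. Therefore $\lP(V)\geq\gamma(\lqq-\gamma)$, which is at least $2\lqq-4$ if $\gamma\leq\lqq-2$.

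We are left with the case $\gamma=\lqq-1$ and $g\geq 2$. If $\lqq=3$, then $\lP(V)\geq\gamma=2>7/4$. If $\lqq\geq 4$, then Theorem \ref{thm:main} gives
$$\lP(V)\geq\lqq-1+\frac{\lqq-4}{4}=\frac54\,\lqq-2,$$
and the proof is complete.
\end{proof}

Since $\frac54\lqq-2>\lqq-1$ for $\lqq\geq 5$, we obtain the positive half of the answer to \cite[Question 3.4]{PT}.

\begin{corollary}
\label{cor:yes}
Let $V$ be a smooth quasi-projective surface of maximal Albanese dimension with $\lP(V)=\lqq(V)-1$ and $\lqq(V)\geq 5$. Then $V$ has a pencil with $\lgg(C)=\lqq(V)-1$ whose general fiber has logarithmic genus one. In other words, this fiber is $\C^*$, an elliptic curve, or an elliptic curve with one puncture.
\end{corollary}

\begin{remark}
\label{rk:unique}
If $\lqq(V)\geq 3$, then any two pencils with $\lgg(C)=\lqq(V)-1$ have the same general fibers. Indeed, the two spaces of pulled back forms are hyperplanes in a space of dimension at least three. So they share a non-zero form, and the kernel of this form is tangent to the fibers of both pencils.
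\end{remark}

\section{The hyperelliptic surfaces $V_h(\alpha,\beta)$}

Fix integers $h,k\geq 1$. Let $\alpha,\beta\in H^0(\PP^1,\OO(2k))$ be binary forms without common zero, all of whose zeros have multiplicity at most two. Let $\Delta$ be the set of zeros of $\alpha\beta$, let $r=\#\Delta$ and let $C=\PP^1\smallsetminus\Delta$. Every value of $r$ with $2k\leq r\leq 4k$ can be obtained in this way, and we assume that $r\geq 3$. Consider the surface
\begin{equation}
\label{eq:example}
V_h(\alpha,\beta):\quad y^2=x\big(\alpha(t)\,x^{2h}+\beta(t)\big),
\end{equation}
where $t\in C$, $x\in\C^*$, and $y$ lies in the fiber of $\OO(k)$ at $t$. Its invariants are as follows.

\begin{proposition}
\label{prop:example}
The surface $V=V_h(\alpha,\beta)$ is smooth, affine, of log general type and of maximal Albanese dimension. The projection $V\to C$ is a pencil with $\lgg(C)=r-1$ and $\lgg(\Phi)=h+1$. Moreover,
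$$\lqq(V)=r\qquad\text{and}\qquad\lP(V)=r-1+h(k-1).$$
\end{proposition}

\begin{proof}
Consider the curves
$$\Phi=\{(\xi,z)\in\C^*\times\C:\ z^2=\xi(\xi^{2h}+1)\}$$
and
$$C'=\{(t,s,v):\ t\in C,\ s^{4h}=\beta(t)/\alpha(t),\ v^2=\beta(t)\},$$
where $s\in\C^*$ and $v$ lies in the fiber of $\OO(k)$ at $t$. The curve $\Phi$ has genus $h$ and two punctures, over $\xi=0$ and $\xi=\infty$, so $\lgg(\Phi)=h+1$. The group $G=\mu_{4h}\times\mu_2$ acts on both curves, an element $(\zeta,\sigma)$ acting by
$$(t,s,v)\mapsto(t,\zeta s,\sigma v),\qquad(\xi,z)\mapsto(\zeta^{-2}\xi,\sigma\zeta^{-1}z).$$
This makes $C'\to C$ an unramified $G$-covering, possibly disconnected. The formulas $x=s^2\xi$ and $y=svz$ identify $C'\times\Phi$ with $C'\times_CV$. Hence
$$V=(C'\times\Phi)/G,$$
and the action is free. It follows that $V$ is smooth and affine, and that all fibers of $V\to C$ are isomorphic to $\Phi$. The curve $\Phi$ and the components of $C'$ have negative Euler number, so $V$ is of log general type. The projection $V\to C\times\C^*$ is finite and surjective, so $V$ has maximal Albanese dimension.

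The logarithmic forms on $V$ are the $G$-invariant logarithmic forms on $C'\times\Phi$. A basis of the logarithmic 1-forms on $\Phi$ is given by
$$\omega_0=\frac{d\xi}{\xi},\qquad\omega_j=\frac{\xi^{j-1}d\xi}{z}\quad(1\leq j\leq h).$$
The form $\omega_0$ is invariant. For $j\geq 1$ the form $\omega_j$ transforms by the non-trivial character $\rho_j(\zeta,\sigma)=\sigma\zeta^{1-2j}$. By the K\"unneth formula,
$$\lqq(V)=\lgg(C)+1=r,\qquad\lP(V)=\lgg(C)+\sum_{j=1}^h d_j,$$
where $d_j$ is the dimension of the space of logarithmic 1-forms on $C'$ which transform by $\rho_j^{-1}$.

It remains to show that $d_j=k-1$. The regular 1-forms on $C'$ with character $\rho_j^{-1}$ are the forms
$$s^{2j-1}v^{-1}\theta,\qquad\theta\in H^0(C,K_{\PP^1}\otimes\OO(k)).$$
Put $a_j=(2j-1)/(4h)$, so that $0<a_j<1/2$. Let $\tau$ be a local coordinate on $\PP^1$ at a point of $\Delta$, which is a zero of $\alpha\beta$ of multiplicity $m\in\{1,2\}$. Up to a unit, the factor $s^{2j-1}v^{-1}$ equals $\tau^{-ma_j}$ at a zero of $\alpha$, and $\tau^{-m(1/2-a_j)}$ at a zero of $\beta$. In both cases the exponent lies in the open interval $(-1,0)$.

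A form $\tau^{\mu}d\tau$ on $C'$ has at most a logarithmic pole exactly when $\mu\geq-1$. Since the order of $\theta$ is an integer, the form $s^{2j-1}v^{-1}\theta$ is logarithmic if and only if $\theta$ has no pole on $\Delta$. Therefore
$$d_j=h^0(\PP^1,\OO(k-2))=k-1,$$
which completes the proof.
\end{proof}

Taking $k=1$ and $r=3$ or $r=4$, we get the negative half of the answer to \cite[Question 3.4]{PT}.

\begin{corollary}
\label{cor:no}
For $r\in\{3,4\}$ and every integer $g\geq 2$ there is a smooth affine surface of log general type and of maximal Albanese dimension with $\lqq=r$ and $\lP=r-1$, whose pencil with $\lgg(C)=r-1$ has general fiber of logarithmic genus $g$.
\end{corollary}

The same family shows that the inequalities of section 4 are optimal.

\begin{corollary}
\label{cor:sharp}
Equality is attained in Theorem \ref{thm:main} for every $g\geq 2$ and every positive $\gamma\equiv 3\pmod 4$. For every $r\geq 3$, the least value of $\lP$ among the surfaces of maximal Albanese dimension with $\lqq=r$ and with no pencil satisfying $\lgg(C)=r-1$ and $\lgg(\Phi)=1$ is $\lceil 5r/4\rceil-2$.
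\end{corollary}

\begin{proof}
For the first claim take $h=g-1$ and $r=4k=\gamma+1$ in Proposition \ref{prop:example}. For the second, the lower bound is Corollary \ref{cor:gap}. To attain it, take $h=1$ and $k=\lceil r/4\rceil$, so that $2k\leq r\leq 4k$. Then $\lP=r+k-2=\lceil 5r/4\rceil-2$. By Remark \ref{rk:unique}, every pencil on this surface with $\lgg(C)=r-1$ has $\lgg(\Phi)=2$.
\end{proof}

\begin{example}
\label{ex:elliptic}
Let $h=k=1$ and $r=4$. After the substitution $x_1=\alpha x$, $y_1=\alpha y$, equation \eqref{eq:example} becomes $y_1^2=x_1^3+\alpha\beta\,x_1$. This is a rational elliptic surface with four singular fibers, all of type $III$. The surface $V$ is obtained by removing these fibers, the zero section and the 2-torsion section $x_1=y_1=0$.

The invariants can be checked directly here. The ten removed curves span a subgroup of rank six in the N\'eron--Severi group, so $\lqq(V)=4$. On a log resolution the boundary consists of four trees of rational curves, each meeting both sections, so $\lP(V)=3$. The general fiber is an elliptic curve with two punctures, and hence $\lgg(\Phi)=2$.
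\end{example}

\end{document}
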